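\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Fin}{\mathit{Fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Complexity of $\Delta^0_2$ Categoricity\\ for Equivalence Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All structures in this paper are countably infinite, and computable structures have universe $\omega$. Given a Turing degree $\mathbf d$, a computable structure is \emph{$\mathbf d$-computably categorical} if there is a $\mathbf d$-computable isomorphism between any two of its computable copies. For $\mathbf d=\mathbf 0,\mathbf 0',\mathbf 0''$ one speaks of \emph{computable}, $\Delta^0_2$ and $\Delta^0_3$ \emph{categoricity}. The \emph{relative} versions allow arbitrary copies and give the isomorphism access to their diagrams. Following Fokina, Kalimullin and Miller \cite{FKM}, we call $\mathbf d$ the \emph{strong degree of categoricity} of a $\mathbf d$-computably categorical structure if the structure has two computable copies such that every isomorphism between them computes $\mathbf d$. A relation on a computable structure is \emph{intrinsically c.e.}\ if its image in every computable copy is c.e.\ (Ash and Nerode \cite{AN}).

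One way to decide whether a property admits a useful characterization is to compute the complexity of its index set; see Goncharov and Knight \cite{GK}. If the upper bound read off from the definition is attained, then no equivalent condition is logically simpler than the definition. For example, Downey, Kach, Lempp, Lewis-Pye, Montalb\'an and Turetsky \cite{DKLLMT} proved that computable categoricity of arbitrary structures is $\Pi^1_1$ complete.

An \emph{equivalence structure} $\A$ is a set with an equivalence relation. We write $\Fin^{\A}$ and $\Inf^{\A}$ for the unions of its finite and of its infinite classes. Calvert, Cenzer, Harizanov and Morozov \cite{CCHM} characterized the computably categorical equivalence structures, and showed that all computable equivalence structures are $\Delta^0_3$ categorical. They also proved that $\A$ is relatively $\Delta^0_2$ categorical exactly when it has finitely many infinite classes or its finite classes are bounded in size. Among the remaining structures, they showed that those with an $s_1$-function (defined in Section 2) are not $\Delta^0_2$ categorical. They left open the case of structures without one.

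Kach and Turetsky \cite{KT} showed that some structures in this last case are $\Delta^0_2$ categorical and some are not. Downey, Melnikov and Ng \cite{DMN1} proved that the answer depends only on which finite sizes occur, and not on how often they occur. In \cite{DMN2} they studied a uniform version of $\Delta^0_2$ categoricity. Csima and Ng, in unpublished work reported in \cite{BFRS}, showed that every computable equivalence structure has strong degree of categoricity $\mathbf 0$, $\mathbf 0'$ or $\mathbf 0''$. As far as we know, the problem of describing the $\Delta^0_2$ categorical equivalence structures has remained open, as has the complexity of their index set.

In Section 2, we describe computable equivalence structures by the approximations to the sizes of their classes. In Section 3, we prove that the following are equivalent for every computable equivalence structure $\A$:

\smallskip
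(i) $\A$ is $\Delta^0_2$ categorical;

(ii) $\Inf^{\A}$ is intrinsically c.e.
\smallskip

\noindent In general $\Inf^{\A}$ is only $\Pi^0_2$. The reason for (ii) is a dichotomy: if $\A$ has no $s_1$-function, then $\Inf^{\A}$ either is c.e.\ or joins $\emptyset'$ to $\emptyset''$. We also obtain a proof of the theorem of Csima and Ng.

In Section 4, we prove our main result: \emph{the index set of the $\Delta^0_2$ categorical equivalence structures is $\Pi^0_5$ complete}. This is the bound given by the definition, so the quantifier complexity of (ii) cannot be lowered by any other characterization. Finally, in Section 5, we answer the open question stated in \cite{CCHM}, which concerns structures with no $s_1$-function and with $\Fin^{\A}$ Turing incomparable with $\emptyset'$. Such structures exist, and none of them is $\Delta^0_2$ categorical.

\section{Computable Equivalence Structures}

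Our notation from computability theory follows Soare \cite{Soare}. A \emph{character} is a set $K$ of pairs of positive integers such that $\langle k,n+1\rangle\in K$ implies $\langle k,n\rangle\in K$ for $n\geq 1$. The character $\chi(\A)$ consists of the pairs $\langle k,n\rangle$ such that $\A$ has at least $n$ classes of size $k$. It is $\Sigma^0_2$ when $\A$ is computable. The character and the number of infinite classes determine $\A$ up to isomorphism. Let $S(\A)$ be the set of sizes of the finite classes. The character is \emph{bounded} if $S(\A)$ is finite.

\begin{defn}
An \emph{array} is a computable function $h:\omega^2\to\omega$ that is nondecreasing in its second argument. We write $h(i)=\lim_s h(i,s)\in\omega\cup\{\infty\}$, and we put
\begin{align*}
\Inf(h)&=\{i:h(i)=\infty\},\\
\chi(h)&=\{\langle k,n\rangle: k,n\geq 1\text{ and $h(i)=k$ for at least $n$ numbers $i$}\}.
\end{align*}
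The array is \emph{over} a set $X$ of positive integers if all its limits lie in $X\cup\{0,\infty\}$. It is \emph{one-one} if its positive finite limits are pairwise distinct.
\end{defn}

An \emph{$s_1$-function for $X$} is an array $g$ whose limits all lie in $X$ and satisfy $g(0)<g(1)<\dotsb$. Note that then $g(i)>i$. This notion is due to Khisamiev \cite{Kh}. An $s_1$-function for $\A$ is one for $S(\A)$.

Arrays and computable equivalence structures are interchangeable. Given $h$, form the c.e.\ set $\{\langle i,m\rangle:m<h(i)\}$, which will be infinite whenever we use it. Identify this set computably with $\omega$, and make two pairs equivalent if they have the same first coordinate. We call the resulting structure $\E(h)$, and we call $i$ the \emph{index} of $\langle i,m\rangle$. Conversely, given $\A$, let $h_{\A}(a,s)$ count the elements $b\leq s$ of the class $[a]$ if $a$ is least in its class, and let it be $0$ otherwise. Then $\chi(h_{\A})=\chi(\A)$. The sets $\Inf(h_{\A})$ and $\Inf^{\A}$ are Turing equivalent, and one is c.e.\ if and only if the other is.

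We fix the list of arrays
\[
h_e(i,s)=\max\bigl(\{0\}\cup\{v\leq s:\langle i,v\rangle\in W_{e,s}\}\bigr).
\]
From any array we can effectively find an $h_e$ with the same limits. For an array $h$, let $h^*(i,s)=h(i,s)$ if $h(i,s)\geq i$, and let $h^*(i,s)=0$ otherwise. Then $h^*$ is an array, $\Inf(h^*)=\Inf(h)$, and $\chi(h^*)\subseteq\chi(h)$.

The first lemma is observed in \cite{CCHM} for $\mathbf d=\mathbf 0'$.

\begin{lemma}\label{iso}
Let $\A\simeq\B$ be computable equivalence structures. If $\mathbf d\geq\mathbf 0'$ computes $\Inf^{\A}$ and $\Inf^{\B}$, then $\mathbf d$ computes an isomorphism from $\A$ onto $\B$.
\end{lemma}

\begin{proof}
The degree $\mathbf d$ computes the size of each class. Order the classes by their least elements. For each $k\leq\omega$, map the $n$th class of size $k$ in $\A$ onto the $n$th class of size $k$ in $\B$, preserving the order of the elements.
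\end{proof}

The next lemma adds a delay to the construction in \cite[Lemma 2.3]{CCHM}.

\begin{lemma}\label{late}
Let $K$ be a $\Sigma^0_2$ character and let $t\leq_T\emptyset'$ be a total function. Uniformly in indices for $K$ and $t$, there are a computable sequence $(k_j)_{j\in\omega}$ of positive integers and an infinite c.e.\ set $V$ such that:
\begin{enumerate}
\item[(a)] the array $g$ with $g(j)=k_j$ for $j\notin V$, and $g(j)=\infty$ for $j\in V$, has character $K$;
\item[(b)] $j>t(k_j)$ for every $j\notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take computable approximations such that $t=\lim_r t_r$, and such that a pair is in $K$ if and only if it is in $K_r$ for almost all $r$. Let $Q(k,n,r)$ say that $\langle k,n\rangle\in K_r$ and $t_r(k)=t_{r+1}(k)<r$. For $j=\langle k,n,s\rangle$, put $k_j=\max(k,1)$. Keep $j$ out of $V$ exactly when $Q(k,n,r)$ holds for all $r\geq s$, and either $s=0$ or $Q(k,n,s-1)$ fails. This is a $\Pi^0_1$ condition. It holds for exactly one $s$ if $\langle k,n\rangle\in K$, and for no $s$ otherwise. When it holds, $t(k)=t_s(k)<s\leq j$.
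\end{proof}

\begin{lemma}\label{extend}
Let $K$ be a $\Sigma^0_2$ character and let $h$ be an array with $\chi(h)\subseteq K$. Then there is a computable $\B$ with character $K$ and infinitely many infinite classes such that $\Inf(h)\leq_T\Inf^{\B}\oplus\emptyset'$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $\mu(k)$ be the number of $i$ with $h^*(i)=k$. All such $i$ are at most $k$, so $\mu$ is finite-valued and $\mu\leq_T\emptyset'$. Hence
\[
K'=\{\langle k,n\rangle:k,n\geq 1\ \&\ \langle k,n+\mu(k)\rangle\in K\}
\]
is a $\Sigma^0_2$ character. Let $g$ be given by Lemma \ref{late} for $K'$ and $t=0$. Interleave $h^*$ and $g$ to form one array, and let $\B$ be the associated structure.
\end{proof}

Part (a) of the following lemma is essentially \cite[Lemma 2.6]{CCHM}.

\begin{lemma}\label{sone}
Let $X$ be a set of positive integers.
\begin{enumerate}
\item[(a)] If some array over $X$ has only finite limits, and these are unbounded, then $X$ has an $s_1$-function.
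\item[(b)] If $X$ has an $s_1$-function, then some one-one array $h$ over $X$ has $\Inf(h)=\{x:W_x\text{ is infinite}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be such an array. Given $n$, we can search for $i$ with $h(i)>n$, so we may assume that $h(n)>n$ for all $n$. Put $g(0,s)=h(0,s)$ and $g(i+1,s)=\max\{h(n,s):n\leq g(i,s)\}$. Then $g(i+1)\in X$ and $g(i+1)\geq h(g(i))>g(i)$.

(b) Given an $s_1$-function $g$, put $h(x,s)=\max\{g(\langle x,n\rangle,s):n\leq|W_{x,s}|\}$. Then $h(x)=g(\langle x,|W_x|\rangle)$ if $W_x$ is finite, and $h(x)=\infty$ otherwise.
\end{proof}

\section{$\Delta^0_2$ Categoricity of Equivalence Structures}

We begin with the dichotomy. The proof uses a counter that is never allowed to overtake a class that has caught up with it. If such a counter tends to infinity, it certifies a c.e.\ set of infinite classes.

\begin{theorem}\label{dich}
Suppose that $X$ has no $s_1$-function, and let $h$ be an array over $X$. Then either $\Inf(h)$ is c.e., or $\Inf(h)\oplus\emptyset'\equiv_T\emptyset''$.
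\end{theorem}

\begin{proof}
Assume that $\Inf(h)$ is not c.e. For each $x$ and $n$, define $p_s=p^{x,n}_s$ as follows. Let $p_0=n+1$. Let $p_{s+1}=p_s+1$ if
\[
W_{x,s+1}\neq W_{x,s}\quad\text{and}\quad h(i,s)\neq p_s\text{ for all }i\leq p_s,
\]
and let $p_{s+1}=p_s$ otherwise. Put $p^{x,n}=\lim_s p_s\leq\infty$ and
\[
D^{x,n}=\{i:(\exists s)\ i\leq p_s\leq h(i,s)\}.
\]
If $i\leq p_s\leq h(i,s)$, then $p_{s+1}\leq h(i,s)$, because the counter does not move when $p_s=h(i,s)$. By induction on the stages,
\begin{equation}\label{behind}
i\in D^{x,n}\ \Rightarrow\ p^{x,n}\leq h(i).
\end{equation}
We claim that $W_x$ is infinite if and only if
\begin{equation}\label{cert}
(\exists n)(\exists i)\,[\,i\in\Inf(h)\ \&\ i\leq p^{x,n}\ \&\ i\notin D^{x,n}\,].
\end{equation}

Suppose that $W_x$ is finite. Then each $p^{x,n}$ is finite. If $i\in\Inf(h)$ and $i\leq p^{x,n}$, then $i\leq p_s\leq h(i,s)$ for all large $s$, so $i\in D^{x,n}$. Thus (\ref{cert}) fails.

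Now suppose that $W_x$ is infinite. If $p=p^{x,n}$ is finite, then for infinitely many $s$ there is an $i\leq p$ with $h(i,s)=p$. A single $i$ does this infinitely often, so $p=h(i)\in X$. Thus $(n,s)\mapsto p^{x,n}_s$ is an array over $X$, and $p^{x,n}>n$. By Lemma \ref{sone}(a), there is an $n$ with $p^{x,n}=\infty$. For this $n$, (\ref{behind}) gives $D^{x,n}\subseteq\Inf(h)$. Since $D^{x,n}$ is c.e., the inclusion is proper, and (\ref{cert}) holds.

The relations $i\leq p^{x,n}$ and $i\in D^{x,n}$ are c.e. Hence the claim shows that $\{x:W_x\text{ is infinite}\}$ is c.e.\ in $\Inf(h)\oplus\emptyset'$. Its complement is c.e.\ in $\emptyset'$, so $\emptyset''\leq_T\Inf(h)\oplus\emptyset'$. The reverse reduction holds because $\Inf(h)$ is $\Pi^0_2$.
\end{proof}

To pass from $\Inf^{\B}$ to isomorphisms, we must also code $\emptyset'$. Let $\theta(k)$ be the least $s$ such that $\emptyset'_s$ and $\emptyset'$ agree below $k$. Then $\theta$ is nondecreasing, $\theta\leq_T\emptyset'$, and every function that majorizes $\theta$ computes $\emptyset'$. Coding by delaying the appearance of classes is a familiar device; compare Bazhenov, Koh and Ng \cite{BKN}. Here we may be unable to locate large finite classes, so we let the isomorphism bound their positions.

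\begin{lemma}\label{code}
Let $\B$ be a computable equivalence structure with unbounded character and infinitely many infinite classes. Then there is a computable $\B'\simeq\B$ such that every isomorphism from $\B$ onto $\B'$ computes $\Inf^{\B}\oplus\emptyset'$.
\end{lemma}

\begin{proof}
Using $\emptyset'$, find for each $k$ an element $b_k\in\Fin^{\B}$ with $|[b_k]|>k$. Apply Lemma \ref{late} to $\chi(\B)$ and $t(k)=\max(\theta(k),b_k)$, and let $\B'=\E(g)$. Let $F:\B\to\B'$ be an isomorphism, and let $J(b)$ be the index of $F(b)$. If $|[b]|=k<\infty$, then $J(b)>t(k)$.

Define $n_0=b_0$ and $n_{m+1}=\max\{J(b):b\leq n_m\}$. We show by induction that some $b\leq n_m$ satisfies $m<|[b]|<\infty$. This is clear for $m=0$. Given such a $b$ for $m$, let $k=|[b]|$. Then $n_{m+1}>t(k)\geq b_k$, so $b_k$ serves for $m+1$. Moreover, $n_{m+1}>\theta(k)\geq\theta(m)$. Therefore $F$ computes $\emptyset'$. Since $b\in\Inf^{\B}$ if and only if $J(b)\in V$, it also computes $\Inf^{\B}$.
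\end{proof}

\begin{theorem}\label{char}
The following are equivalent for a computable equivalence structure $\A$.
\begin{enumerate}
\item[(i)] $\A$ is $\Delta^0_2$ categorical.
\item[(ii)] $\Inf^{\B}$ is c.e.\ for every computable $\B\simeq\A$.
\item[(iii)] Either $\A$ has finitely many infinite classes, or $\Inf(h)$ is c.e.\ for every array $h$ with $\chi(h)\subseteq\chi(\A)$.
\end{enumerate}
If they fail, then $\A$ has two computable copies such that every isomorphism between them computes $\emptyset''$.
\end{theorem}

\begin{proof}
Assume (iii), and let $\B$ be a computable copy of $\A$. If there are finitely many infinite classes, then $\Inf^{\B}$ is computable. Otherwise, we apply (iii) to $h_{\B}$. This gives (ii), and (ii) implies (i) by Lemma \ref{iso}.

Suppose that (iii) fails. Then $\A$ has infinitely many infinite classes, and some $h$ with $\chi(h)\subseteq\chi(\A)$ has $\Inf(h)$ not c.e. The character is unbounded, since a bound $k$ would give $\Inf(h)=\{i:h(i)>k\}$. If $\A$ has no $s_1$-function, then $\emptyset''\leq_T\Inf(h)\oplus\emptyset'$ by Theorem \ref{dich}. If $\A$ has one, we obtain the same conclusion after replacing $h$ by the array of Lemma \ref{sone}(b). Lemma \ref{extend} now gives a computable $\B\simeq\A$ with $\emptyset''\leq_T\Inf^{\B}\oplus\emptyset'$. Lemma \ref{code} gives a second copy $\B'$ such that every isomorphism from $\B$ onto $\B'$ computes $\emptyset''$. In particular, (i) fails.
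\end{proof}

The following is the theorem of Csima and Ng. We know of no published proof, and we do not use the result later.

\begin{corollary}
A computable equivalence structure $\A$ has strong degree of categoricity $\mathbf 0$ if it is computably categorical, $\mathbf 0'$ if it is $\Delta^0_2$ categorical but not computably categorical, and $\mathbf 0''$ otherwise.
\end{corollary}

\begin{proof}
The last case follows from Theorem \ref{char} and Lemma \ref{iso}. It remains to find, when $\A$ is not computably categorical, two copies all of whose isomorphisms compute $\emptyset'$. If $\chi(\A)$ is unbounded and there are infinitely many infinite classes, we use Lemma \ref{code}.

Suppose that $\chi(\A)$ is bounded. By the characterization of computable categoricity in \cite{CCHM}, there are sizes $k<l\leq\omega$ that both occur infinitely often. As in \cite{CCHM}, take a copy $\B$ in which the union of the classes of size $k$ is computable. Form $\B'$ by adding to $\B$, for each $x$, a class that has size $k$ if $x\notin\emptyset'$ and size $l$ if $x\in\emptyset'$. These two copies suffice.

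Finally, suppose that $\chi(\A)$ is unbounded and that there are exactly $r<\omega$ infinite classes. By Lemma \ref{sone}(a), $\A$ has an $s_1$-function, say with limits $m_0<m_1<\dotsb$. For $\varepsilon\in\{0,1\}$, obtain $K_\varepsilon$ from $\chi(\A)$ by lowering the multiplicity of each size $m_{2x+\varepsilon}$ by one. The set of these sizes is $\Delta^0_2$, so $K_\varepsilon$ is $\Sigma^0_2$. Apply Lemma \ref{late} to $K_\varepsilon$ and $\theta$. List $V$ as $j_0,j_1,\dots$ without repetition, and choose a computable sequence $x_0<x_1<\dotsb$ with $x_n\geq k_{j_n}$.

We build a copy $\B_\varepsilon$ of $\A$. Its class $j$ starts with size $k_j$, and if $j=j_n$ for some $n$, it then grows to size $m_{2x_n+\varepsilon}$. We add a class of size $m_{2x+\varepsilon}$ for each $x\notin\{x_0,x_1,\dots\}$, and $r$ infinite classes. Given $x$, we can compute an element of $\B_0$ whose class has size $m_{2x}$. In $\B_1$, every class of that size is a class $j\notin V$, so that $j>\theta(m_{2x})\geq\theta(x)$. Hence every isomorphism from $\B_0$ onto $\B_1$ computes $\emptyset'$.
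\end{proof}

\section{The Index Set}

Let $\C_e$ be the structure on $\omega$ whose binary relation has the $e$th partial computable function as its characteristic function, if there is such a structure. Put
\[
I=\{e:\C_e\text{ is a $\Delta^0_2$ categorical equivalence structure}\}.
\]

\begin{lemma}\label{upper}
The set $I$ is $\Pi^0_5$.
\end{lemma}

\begin{proof}
It is $\Pi^0_2$ to say that $\C_e$ is an equivalence structure. Equality of characters is $\Pi^0_3$, and having at least $r$ infinite classes is $\Sigma^0_3$. Hence $\C_j\simeq\C_e$ is $\Pi^0_4$. The existence of a $\emptyset'$-computable isomorphism from $\C_j$ onto $\C_e$ is $\Sigma^0_4$. The definition of $I$ asks that the former imply the latter for all $j$.
\end{proof}

The proof of hardness has two steps. First, we code a sequence of $\Pi^0_4$ statements into disjoint sets of sizes, one \emph{color} for each statement. Then we delete finitely many sizes of each color, in such a way that an array over the remaining sizes can make essential use of only finitely many colors.

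A \emph{worker of color $k$} is a binary string of length $2\langle k,x\rangle+2$, for some $x$, whose last entry is $1$. Fix a computable partition of the positive even numbers into infinite sets $U_\sigma$, one for each worker $\sigma$. Let $C_k$ be the union of the sets $U_\sigma$ for $\sigma$ of color $k$. For $R\subseteq\omega^2$, write $R_k=\{x:(k,x)\in R\}$.

\begin{proposition}\label{main}
From an index for a $\Pi^0_2$ set $R\subseteq\omega^2$, we can compute a $\Delta^0_2$ index for a set $Y$ of positive even numbers such that, for every $k$:
\begin{enumerate}
\item[(a)] If $R_k$ is infinite, then there is a one-one array $h$ over $Y\cap C_k$ such that $\Inf(h)$ is not $\Delta^0_2$.
\item[(b)] If $R_0,\dots,R_k$ are finite, then $\Inf(h)$ is $\Delta^0_2$ for every array $h$ over $Y\cap(C_0\cup\dots\cup C_k)$.
\end{enumerate}
\end{proposition}

We build classes in stages and number them in order of creation. A worker \emph{holds} at most one class at a time, and may \emph{discard} it. A discarded class gains an element at every later stage. A class that is never discarded is \emph{permanent}. Let $Y_s$ be the finite set of sizes of the classes held at the end of stage $s$, and let $Y$ be the set of sizes of the finite permanent classes.

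The workers make guesses about \emph{clocks}, one for each $n\in\omega$. Let $c(n,s)$ be the last stage $\leq s$ at which clock $n$ has \emph{ticked}, or $0$ if there is none.

\begin{itemize}
\item Clock $2\langle k,x\rangle+1$ ticks on a computable set of stages, chosen uniformly in advance, which is infinite if and only if $(k,x)\in R$.
\item Clock $2e$ ticks at stage $s\geq 1$ if, with $m=c(2e,s-1)$, every $i\leq m$ satisfies $h_e(i,s)\in Y_{s-1}\cup\{0\}$ or $h_e(i,s)>m$.
\end{itemize}

Let $T(n)=1$ if clock $n$ ticks infinitely often, and let $T(n)=0$ otherwise. A worker $\sigma$ guesses that $\sigma\subset T$. Its \emph{floor} and \emph{ceiling} at stage $s$ are
\begin{align*}
a(\sigma,s)&=|\sigma|+\max\bigl(\{0\}\cup\{c(n,s):\sigma(n)=0\}\bigr),\\
b(\sigma,s)&=\min\{c(n,s):\sigma(n)=1\}.
\end{align*}
Both are nondecreasing in $s$, and $a(\sigma,s)\leq a(\rho,s)$ whenever $\sigma\subseteq\rho$. The \emph{rivals} of $\sigma$ at stage $s$ are the finitely many pairs $(e,i)$ with $2e<|\sigma|$, $\sigma(2e)=1$ and $i\leq a(\sigma,s)$.

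At \emph{stage} $0$ there are no classes. At \emph{stage} $s\geq1$, each worker $\sigma$ with $|\sigma|\leq s$ performs two steps.

\begin{enumerate}
\item Suppose that $\sigma$ holds a class, of size $v$. It discards this class if $a(\sigma,s)\neq a(\sigma,s-1)$, or if $h_e(i,s)=v$ for some rival $(e,i)$.
\item Call $v\in U_\sigma$ \emph{available} if $a(\sigma,s)<v\leq b(\sigma,s)$ and no rival $(e,i)$ satisfies $a(\sigma,s)<h_e(i,s)\leq v$. If there is an available number, let $v$ be the largest. If $\sigma$ now holds no class, it creates one of size $v$. If it holds a class of size less than $v$, it enlarges that class to size $v$.
\end{enumerate}

This completes the construction. The \emph{floor} and \emph{color} of a class are those of its worker at the time of its creation. While a class is held, the floor of its worker does not change, and the size of the class exceeds that floor.

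\begin{lemma}\label{floors}
For each $a$, only finitely many classes have floor $a$. Consequently, $Y=\lim_sY_s$.
\end{lemma}

\begin{proof}
Only workers of length at most $a$ can create such a class. Fix one of them, $\sigma$. The stages at which its floor is $a$ form an interval, on which its set of rivals is constant. It suffices to show that each rival causes at most one class of floor $a$ to be discarded during this interval.

Suppose that $(e,i)$ does so at stage $s$. Then $h_e(i,s)>a$. At each stage $r\geq s$ of the interval, every available number is therefore less than $h_e(i,r)$. So each class that $\sigma$ creates from then on in the interval stays strictly smaller than $h_e(i,\cdot)$ for as long as it is held there. Thus $(e,i)$ causes no further discard.

A held class of size $u$ has floor less than $u$, so only finitely many classes are ever held with size $u$. Each is held with that size on an interval of stages. Hence $\lim_sY_s(u)$ exists and equals $Y(u)$.
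\end{proof}

\begin{lemma}\label{clocks}
We have $T(2e)=1$ if and only if $h_e$ is over $Y$. Consequently, $\emptyset''\leq_TT$.
\end{lemma}

\begin{proof}
Suppose that $h_e$ is over $Y$, and fix $m$. For each $i\leq m$ and all large $s$, either $h_e(i,s)>m$, or $h_e(i,s)=h_e(i)\in Y_{s-1}\cup\{0\}$. So $c(2e,s)$ cannot stop at $m$. Conversely, suppose that $h_e(i)=u\notin Y\cup\{0,\infty\}$. For all large $s$, we have $h_e(i,s)=u\notin Y_{s-1}$. At such a stage the clock cannot tick if $c(2e,s-1)\geq\max(i,u)$. Hence it ticks only finitely often.

Given $x$, we can compute $e$ such that $h_e(0)=2|W_x|+1$ and $h_e(i)=0$ for $i>0$. Since $Y$ contains no odd number, $T(2e)=1$ if and only if $W_x$ is infinite.
\end{proof}

\begin{lemma}\label{perm}
\begin{enumerate}
\item[(a)] Suppose that a worker $\rho$ has a permanent class. Then $\rho(n)=1$ for every $n<|\rho|$ with $T(n)=1$. If $\rho\not\subset T$, then the class is finite.
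\item[(b)] Every worker $\sigma\subset T$ has a permanent class, and this class is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\rho(n)=0$ and $T(n)=1$, then $a(\rho,s)\to\infty$, and $\rho$ discards all of its classes. So if $\rho\not\subset T$, there is an $n$ with $\rho(n)=1$ and $T(n)=0$. The size of the class is at most $\lim_sc(n,s)$, which is finite.

(b) We use induction on $|\sigma|$. Since $\sigma\subset T$, the floor of $\sigma$ has a final value $a$, and its ceiling tends to infinity. Let $(e,i)$ be one of its final rivals. We claim that $h_e(i)\leq a$ or $h_e(i)=\infty$.

Suppose instead that $a<h_e(i)=u<\infty$. As $T(2e)=\sigma(2e)=1$, Lemma \ref{clocks} gives $u\in Y$. So $u$ is the size of the permanent class of some worker $\rho$. There are three cases.
\begin{itemize}
\item If $\rho$ is a proper initial segment of $\sigma$, then this class is infinite by the induction hypothesis.
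\item If $\rho\supseteq\sigma$, then $(e,i)$ is a rival of $\rho$ at all large stages, so the class is discarded.
\item If $\rho(n)\neq\sigma(n)$ for some $n$, then $\rho(n)=1$ and $\sigma(n)=0$ by part (a). Hence $u\leq\lim_sc(n,s)\leq a$.
\end{itemize}
Each case is contradictory, which proves the claim.

It follows that every $v\in U_\sigma$ with $v>a$ is available at all large stages. By Lemma \ref{floors}, $\sigma$ creates only finitely many classes. The last of them is permanent, and its size tends to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Lemma \ref{floors} provides the $\Delta^0_2$ index for $Y$. Let $f_k(j,s)$ be the size of class $j$ at the end of stage $s$ if this class has been created and has color $k$, and let it be $0$ otherwise. Each worker has at most one permanent class, and the sets $U_\sigma$ are disjoint. So $f_k$ is a one-one array over $Y\cap C_k$. By Lemma \ref{perm}, $\Inf(f_k)$ consists of the discarded classes of color $k$, which form a c.e.\ set, and the permanent classes of the workers $\sigma\subset T$ of color $k$. There is exactly one such worker for each $x\in R_k$.

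(a) Suppose that $R_k$ is infinite and $\Inf(f_k)$ is $\Delta^0_2$. Then $\emptyset'$ can list the infinite permanent classes of color $k$. Their workers are arbitrarily long initial segments of $T$, so $T\leq_T\emptyset'$. This contradicts Lemma \ref{clocks}. Hence $f_k$ is the required array.

(b) Suppose that $R_0,\dots,R_k$ are finite. Then $\Inf(f_0),\dots,\Inf(f_k)$ are c.e. Let $h_e$ be over $Y\cap(C_0\cup\dots\cup C_k)$, so that $T(2e)=1$. Let $N$ bound the sizes of the finite permanent classes of workers of length at most $2e$.

Suppose that $N<h_e(i)<\infty$. Then $h_e(i)$ is the size of the permanent class of a worker $\rho$ that has color at most $k$ and length greater than $2e$. By Lemma \ref{perm}(a), $\rho(2e)=1$. The floor of this class is less than $i$, since otherwise the rival $(e,i)$ would cause it to be discarded.

Given $i$, the oracle $\emptyset'$ can find all classes of floor less than $i$, because they form a finite set that is c.e.\ uniformly in $i$. Among those of color at most $k$, it can decide which are finite and compute their sizes. Let $q(i)$ be the maximum of these sizes and $N$. Then $q\leq_T\emptyset'$, and $\Inf(h_e)=\{i:h_e(i)>q(i)\}$. This set is $\Delta^0_2$.
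\end{proof}

Bazhenov, Fokina, Rossegger and San Mauro \cite{BFRS} also attach classes to binary strings that guess at $\Pi^0_2$ facts, so that the infinite classes reveal $\emptyset''$ as in part (a). The second step of our argument adapts Post's construction of a simple set, which is used in \cite[Theorem 2.9]{CCHM} to avoid $s_1$-functions.

\begin{theorem}\label{complete}
The index set of the $\Delta^0_2$ categorical equivalence structures is $\Pi^0_5$ complete. Hardness is witnessed by structures with infinitely many infinite classes and at most one class of each finite size.
\end{theorem}

\begin{proof}
By Lemma \ref{upper}, only hardness remains. Every $\Pi^0_4$ statement is uniformly equivalent to the statement that a $\Pi^0_2$ set is infinite. Indeed, write it as $(\forall n)H(n)$, where $H$ is $\Sigma^0_3$ and $H(n+1)$ implies $H(n)$. Then write $H(n)$ as $(\exists m)Q(n,m)$, where $Q$ is $\Pi^0_2$ and there is at most one witness $m$ (see \cite[Section IV.3]{Soare}). The statement holds if and only if $Q$ is infinite.

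Let $P$ be a $\Pi^0_5$ set. Given $z$, we can therefore compute an index for a $\Pi^0_2$ set $R$ such that
\[
z\in P\iff R_k\text{ is finite for every }k.
\]
Let $Y$ be given by Proposition \ref{main}. For each $e$, let $u_e$ be the least number $u\in\bigcup_{k>e}C_k$ such that $h_e(i)=u$ for some $i\leq u$, if there is one. Put
\[
X=Y\setminus\{u_e:u_e\text{ exists}\}.
\]
The relation $u=u_e$ is computable in $\emptyset'$, and a member of $C_k$ can equal $u_e$ only for $e<k$. Hence $X$ is $\Delta^0_2$, uniformly in $z$, and it omits at most $k$ members of $Y\cap C_k$. By Lemma \ref{late}, we can compute an index for a structure $\A_z$ with character $\{\langle u,1\rangle:u\in X\}$ and infinitely many infinite classes.

Suppose that $z\notin P$. Choose $k$ with $R_k$ infinite, and take $h$ from Proposition \ref{main}(a). Let $N$ exceed all members of $(Y\cap C_k)\setminus X$, and replace every value $h(i,s)<N$ by $0$. The result is a one-one array over $X$ with the same set $\Inf(h)$, which is not c.e. By Theorem \ref{char}, $\A_z$ is not $\Delta^0_2$ categorical.

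Now suppose that $z\in P$. Let $\B$ be a computable copy of $\A_z$, and let $h_e$ have the same limits as $h_{\B}$. Then $h_e$ is over $X$. The number $u_e$ cannot exist, since it would be a positive finite limit of $h_e$ outside $X$. Therefore $h_e^*$ is over $Y\cap(C_0\cup\dots\cup C_e)$. By Proposition \ref{main}(b), the set $\Inf(h_e^*)=\Inf(h_{\B})$ is $\Delta^0_2$. Thus $\Inf^{\B}$ is $\Delta^0_2$ for every computable copy $\B$, and $\A_z$ is $\Delta^0_2$ categorical by Lemma \ref{iso}.
\end{proof}

The full complexity is already present among the structures of the kind found by Kach and Turetsky.

\begin{corollary}
The index set of the equivalence structures that are $\Delta^0_2$ categorical but not relatively $\Delta^0_2$ categorical is $\Pi^0_5$ complete.
\end{corollary}

\begin{proof}
Relative $\Delta^0_2$ categoricity is a $\Sigma^0_4$ property by the characterization in \cite{CCHM}, so the index set is $\Pi^0_5$. Let $(P_j)_{j\in\omega}$ be the standard list of $\Pi^0_5$ sets. The preceding proof is uniform. It gives structures $\A_{j,z}$, each with infinitely many infinite classes, such that $\A_{j,z}$ is $\Delta^0_2$ categorical if and only if $z\in P_j$. Given a $\Pi^0_5$ set $P$, use the recursion theorem to find $j$ with
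\[
P_j=\{z\in P:\chi(\A_{j,z})\text{ is unbounded}\}.
\]
If $\chi(\A_{j,z})$ were bounded, then $\A_{j,z}$ would be $\Delta^0_2$ categorical while $z\notin P_j$. So all these characters are unbounded. Hence $P_j=P$, and no $\A_{j,z}$ is relatively $\Delta^0_2$ categorical.
\end{proof}

\section{Structures with No $s_1$-Function}

We conclude with the question posed in \cite{CCHM}.

\begin{theorem}
There is a computable equivalence structure $\A$ with unbounded character, infinitely many infinite classes and no $s_1$-function, such that $\Fin^{\A}$ is Turing incomparable with $\emptyset'$. Every such structure satisfies $\Fin^{\A}\oplus\emptyset'\equiv_T\emptyset''$, and none is $\Delta^0_2$ categorical.
\end{theorem}

\begin{proof}
If $\Fin^{\A}\not\leq_T\emptyset'$, then $\Inf^{\A}$ is not c.e. So the second assertion follows from Theorems \ref{dich} and \ref{char}.

For the first, we build an array $f$ and a c.e.\ set $D\not\leq_T\Inf(f)$, and we let $\A=\E(f)$. As before, the classes are numbered in order of creation, $f(j,s)$ is the size of class $j$ at stage $s$, discarded classes grow forever, and the other classes are permanent. We use the tree $2^{<\omega}$, with $\sigma1$ to the left of $\sigma0$. A node may have a \emph{threshold} $a_\sigma$ and a \emph{witness} $x_\sigma$. It may hold one class called its \emph{runner} and finitely many \emph{frozen} classes. Frozen classes do not grow unless they are discarded. To \emph{initialize} a node is to cancel its parameters and discard its classes.

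At a given moment, a binary string $\alpha$ is \emph{$\sigma$-consistent} if every class $j<|\alpha|$ has been created, and each such class that is not held by a proper extension of $\sigma$ satisfies
\[
\alpha(j)=1\iff\text{$j$ is discarded or is the runner of some $\rho\subseteq\sigma$}.
\]

At \emph{stage} $s\geq1$, we visit the root with ceiling $s$. When a node $\sigma$ of length $e$ is visited with ceiling $b$, we initialize all nodes to its right and proceed as follows.

\begin{enumerate}
\item If $\sigma$ has no parameters, set $a_\sigma=s$, choose a new witness $x_\sigma$, and end the stage.
\item If $b-1>a_\sigma$, create a runner for $\sigma$ if it has none, and bring the size of the runner up to $b-1$.
\item Suppose that $x_\sigma\notin D$ and that $\Phi^{\alpha}_{e,s}(x_\sigma)=0$ for some $\sigma$-consistent $\alpha$. Put $x_\sigma$ into $D$. Each class $j$ with $\alpha(j)=0$ that is held by a proper extension of $\sigma$ becomes a frozen class of $\sigma$. Then initialize all proper extensions of $\sigma$, reset $a_\sigma=s$, and end the stage.
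\item Otherwise, let $s'$ be the previous stage at which $\sigma$ was visited. If $h_e(a_\sigma,s)>h_e(a_\sigma,s')$, visit $\sigma1$ with ceiling $\min(b,h_e(a_\sigma,s))$. If not, visit $\sigma0$ with ceiling $b$.
\end{enumerate}

Each stage ends, because only finitely many nodes have parameters. Let $T$ be the leftmost path visited infinitely often. By induction, each $\sigma\subset T$ is initialized finitely often and acts under step 3 at most once afterwards. So $a_\sigma$ has a final value, and $\sigma1\subset T$ if and only if $h_{|\sigma|}(a_\sigma)=\infty$. The ceilings at $\sigma$ tend to infinity, so $\sigma$ has a permanent runner, which is infinite. Every other permanent class is finite, since it is eventually frozen or is the runner of a node to the left of $T$.

\smallskip
\emph{The set $\Inf(f)$ is not $\Delta^0_2$.} Given $x$, find $e$ with $h_e(i)=|W_x|$ for all $i$. Then $T(e)=1$ if and only if $W_x$ is infinite, so $\emptyset''\leq_TT$. If $\Inf(f)$ were $\Delta^0_2$, then $\emptyset'$ could list the infinite permanent classes and thereby compute $T$, which is impossible. It follows also that $\A$ has unbounded character and infinitely many infinite classes.

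\smallskip
\emph{The set $\Inf(f)$ does not compute $D$.} Let $\sigma\subset T$ have length $e$ and final witness $x$. After its last initialization, the nodes to its left are neither visited nor initialized, and its initial segments are not initialized. So at each later visit to $\sigma$, the values prescribed by $\sigma$-consistency agree with $\Inf(f)$. If $\sigma$ acts under step 3 with witness $x$, it makes the other values of $\alpha$ correct as well, and $\Phi_e^{\Inf(f)}(x)=0\neq D(x)$. If it never acts, then $D(x)=0$. In that case we cannot have $\Phi_e^{\Inf(f)}(x)=0$, because each initial segment of $\Inf(f)$ is $\sigma$-consistent at all sufficiently late visits.

\smallskip
\emph{The structure $\A$ has no $s_1$-function.} Suppose that $h_e$ is one. Let $\sigma\subset T$ have length $e$ and final threshold $a$, and put $u=h_e(a)>a$. After stage $a$, the node $\sigma$ is not initialized, and no $\rho\subseteq\sigma$ acts under step 3. Some permanent class has final size $u$. It was given that size by a node $\rho$ in step 2, at a stage $s>u>a$.

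The node $\rho$ is not to the left of $\sigma$, since such nodes are no longer visited. It is not to the right of $\sigma$, since the class would then be discarded at the next visit to $\sigma$. It is not an initial segment of $\sigma$, since the class would then be infinite. If $\rho\supseteq\sigma1$, then $u<h_e(a,s)\leq u$, which is absurd. So $\rho\supseteq\sigma0$. Let $s_1$ be the first stage at which $\sigma$ is visited and $h_e(a,s_1)=u$. Then $s_1\geq u>a$. At stage $s_1$ we visit $\sigma1$, and all extensions of $\sigma0$ are initialized. Since the class is permanent, $s>s_1$. But then $u>a_\rho>s_1\geq u$, a contradiction.

\smallskip
Finally, every $f(j)$ is positive, so $\Fin^{\A}\equiv_T\Inf(f)$. This set is not computable in $\emptyset'$, and it does not compute $\emptyset'$ because it does not compute $D$.
\end{proof}

\end{document}
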